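\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bR}{\mathbb R}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}(3,\mathbb R)}
\newcommand{\M}{\mathcal M}
\newcommand{\w}{\wedge}
\newcommand{\spa}[1]{\mathrm{span}(#1)}
\renewcommand{\L}{\Lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Half-flat structures of arbitrary signature]{Half-flat structures of arbitrary signature on Lie groups with five-dimensional nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

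\begin{abstract}
Freibert and Schulte-Hengesbach listed the indecomposable six-dimensional Lie algebras with five-dimensional nilradical which carry a half-flat $\SU(3)$-structure. We solve the existence problem on Lie algebras with five-dimensional nilradical for all three real forms $\SU(3)$, $\SU(1,2)$ and $\SL$. For $\SU(3)$, the list is replaced by a short intrinsic criterion. We also show that all three types occur on every non-solvable indecomposable six-dimensional Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{half-flat structure} on a real six-dimensional Lie algebra $\g$ is a pair of stable forms $(\omega,\rho)\in\L^2\g^*\times\L^3\g^*$ with
\[\omega\w\rho=0,\qquad d\rho=0,\qquad d(\omega\w\omega)=0.\]
The usual normalisation can be achieved by rescaling $\rho$ and will be ignored. The stabiliser of the pair, which we call its \emph{type}, is $\SU(3)$, $\SU(1,2)$ or $\SL$. The induced metric is definite in the first case and indefinite in the other two. Under the Hitchin flow these structures yield parallel $\mathrm G_2$- and $\mathrm G_2^*$-structures, respectively \cite{Hi1,CLSS}.

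For the type $\SU(3)$, the existence problem was solved for nilpotent Lie algebras by Conti \cite{C} and for decomposable ones in \cite{SH,FS1}. Freibert and Schulte-Hengesbach \cite{FS2} then treated the non-solvable Lie algebras and those with five-dimensional nilradical. Less is known about the indefinite types. Obstructions, examples and partial classifications for decomposable Lie algebras are given in \cite{SH,FS1}, and the related cocalibrated $\mathrm G_2^*$-structures on almost Abelian Lie algebras are studied in \cite{F}.

This article extends both theorems of \cite{FS2} to arbitrary signature. The non-solvable case is quickly settled.

\begin{theorem}\label{nonsolv}
Every non-solvable indecomposable six-dimensional Lie algebra admits half-flat structures of all three types.
\end{theorem}

Now let $\g$ have a five-dimensional nilradical $\n$. Choose $X\in\g\setminus\n$, extend $D=\ad X|_\n$ to a derivation of $\L\n$, and put
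\[t=\tr D|_\n,\qquad T=t\cdot\mathrm{id}-D.\]
The boundary operator is given by $\partial(a\w b)=[a,b]$ and $\partial(a\w b\w c)=[a,b]\w c+[b,c]\w a+[c,a]\w b$. With $\n'=[\n,\n]$ and $B_0=\partial\L^3\n$, we define
\[A=\{\xi\in\n: T\xi\in\n'\},\qquad B=\{\pi\in\L^2\n:\partial\pi=0,\ T\pi\in B_0\}.\]
Thus $A/\n'$ and $B/B_0$ are the $t$-eigenspaces of $D$ on $H_1(\n)$ and $H_2(\n)$, and they do not depend on $X$. We call $\g$ \emph{exceptional} if the quotient of $\n$ by its centre $Z$ is the three-dimensional Heisenberg algebra and both $\g$ and $\g/Z$ are unimodular.

\begin{theorem}\label{main}
Let $\g$ be a six-dimensional Lie algebra with five-dimensional nilradical.
\begin{enumerate}[(a)]
\item $\g$ admits a half-flat $\SU(3)$-structure if and only if it is not exceptional and
\begin{equation}\label{C}
\xi\w\pi\w\pi\neq0\quad\text{for some }\xi\in A,\ \pi\in B.
\end{equation}
\item $\g$ admits a half-flat $\SU(1,2)$-structure if and only if it satisfies condition I of Table \ref{tab1}.
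\item $\g$ admits a half-flat $\SL$-structure if and only if it satisfies condition I or condition II of Table \ref{tab1}.
\end{enumerate}
\end{theorem}

The main theorem of \cite{FS2} answers the question in (a) by a table, obtained by computer from the lists of Mubarakzyanov and Shabanskaya, and its authors doubted that a simple characterisation exists. Part (a) provides one. The exceptional Lie algebras correspond to the six cases which need a separate argument in \cite[Section 3]{FS2}. Parts (b) and (c) are new classifications. They show, for instance, that for four of the nine possible nilradicals both indefinite types always occur.

The only classification used in the proof of Theorem \ref{main} is that of the five-dimensional nilpotent Lie algebras \cite{D}, and no computer calculation is needed. Solvable Lie algebras whose nilradical has a different dimension are not treated here.

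\section{Obstruction theory for half-flat structures}
\subsection{The equations in terms of multivectors}
We refer to \cite{Hi2,CLSS} for stable forms. A three-form $\rho$ in dimension six defines, after a choice of volume, an endomorphism $K(v)=(v\lrcorner\rho)\w\rho$ with $K^2=\lambda(\rho)\,\mathrm{id}$. It is stable if and only if $\lambda(\rho)\ne0$. For $\lambda>0$ the type is $\SL$. For $\lambda<0$, a multiple $J$ of $K$ is a complex structure, $\rho$ is the real part of a $(3,0)$-form, and $\omega\w\rho=0$ says that $\omega$ is of type $(1,1)$.

Fix a volume form $\nu$ on $\g$ and define $P=\omega^{-1}\in\L^2\g$ and $R\in\L^3\g$ by $R\lrcorner\nu=\rho$. Then $\omega^2$ is a multiple of $P\lrcorner\nu$, and $\omega\w\rho=0$ is equivalent to $P\w R=0$. In that case $\omega:\g\to\g^*$ maps $P,R$ to multiples of $\omega,\rho$, so both pairs have the same type. Under this duality $d$ becomes, up to sign, $\delta=\partial-\chi\lrcorner$ with $\chi=\tr\ad$, cf.\ \cite{K}. Hence a half-flat structure is a pair of stable multivectors with $P\w R=0$ and $\delta P=\delta R=0$.

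For $\g=\n\oplus\bR X$ write
\[P=X\w\xi+\beta,\qquad R=X\w\pi+\tau\]
with $\xi,\beta,\pi,\tau\in\L\n$. Then $P$ is stable if and only if $\xi\w\beta^2\ne0$, and the equations are
\begin{equation}\label{E}
\partial\pi=0,\quad\partial\tau=T\pi,\quad\partial\beta=T\xi,\qquad\pi\w\beta=\tau\w\xi,\quad\tau\w\beta=0.
\end{equation}
Let $H\subset\n$ be a hyperplane with $\pi\in\L^2H$. If $\pi^2\ne0$, it is unique and denoted by $H_\pi$. Choose $v\in\n\setminus H$ and write
\[\tau=v\w\mu+\kappa,\qquad\beta=v\w b+\gamma,\qquad\mu,\kappa,b,\gamma\in\L H.\]
The endomorphism $K$ of $R$ preserves the annihilator $H^0\subset\g^*$ and has there the matrix $\left(\begin{smallmatrix}\pi\w\mu&\mu^2\\-\pi^2&-\pi\w\mu\end{smallmatrix}\right)$. So $\lambda(R)$ equals
\[\Delta(\pi,\mu)=(\pi\w\mu)^2-\pi^2\cdot\mu^2.\]
We shall often use the following observation.
\begin{equation}\label{S}
\text{If $\pi^2\ne0$ and $f^2=f\w\pi=0\ne f\w\mu$, then $k\mapsto\Delta(\pi,\mu+kf)$ takes both signs.}
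\end{equation}
If also $\xi\in H$, then compatibility and the stability of $P$ amount to
\begin{equation}\label{N}
\pi\w b=\mu\w\xi,\qquad\pi\w\gamma=\kappa\w\xi,\qquad\mu\w\gamma=\kappa\w b,\qquad\xi\w b\w\gamma\ne0.
\end{equation}

\subsection{Obstructions}
Part (ii) below is the obstruction of \cite{C,FS1}, applied to a one-form annihilating $\n$.

\begin{proposition}\label{obst}
Let $(P,R)$ be a half-flat structure on $\g$.
\begin{enumerate}[(i)]
\item We have $\xi\in A$, $\pi\in B$ and $\xi\w\pi\ne0$. If $\pi^2=0$, then $\pi\w\tau\neq0$ and the type is $\SL$.
\item If the type is $\SU(3)$, then $\xi\w\pi^2\ne0$.
\item If the type is $\SU(3)$ and $R\equiv0$ modulo a plane $L\subset\g$, then $P^2\not\equiv0$ modulo $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The first two claims follow from \eqref{E}. Since $\xi\ne0$, it remains to consider $\pi^2=0$. Then $\Delta=(\pi\w\tau)^2>0$. If $\pi=\xi\w u$, multiplying $\pi\w\beta=\tau\w\xi$ by $u$ gives the contradiction $\pi\w\tau=0$.

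(ii) A definite $P$ is non-degenerate on every $J$-invariant subspace of $\g^*$. For $H_\pi^0$ this means $\xi\notin H_\pi$.

(iii) A four-dimensional subspace which is not $J$-invariant is $\mathbb C\times\bR\times\bR$ in suitable complex coordinates, and the real part of a complex volume form does not vanish on it. So $L^0$ is $J$-invariant, and we conclude as in (ii).
\end{proof}

\section{Construction of half-flat structures}
\subsection{Structures with $\xi\w\pi^2\neq0$}
The following description is dual to that of the $\SU(2)$-structure on a hypersurface \cite{CS}. Let $\xi,\pi$ satisfy \eqref{C}. The space $W=\{\eta\in\L^2H_\pi:\eta\w\pi=0\}$ has a scalar product of signature $(2,3)$, given by $\eta\w\eta'=\langle\eta,\eta'\rangle\pi^2$. Every $\tau\in\L^3\n$ has the form $\xi\w\pi_2+Y\w\pi$ with $\pi_2\in W$, $Y\in\n$. We call $(\pi_1,\pi_2)\in W\times W$ \emph{admissible} if there is $Y\in\n$ with
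\[\partial(\pi_1+Y\w\xi)=T\xi,\qquad\partial(\xi\w\pi_2+Y\w\pi)=T\pi.\]
An admissible pair of orthogonal non-null vectors defines the half-flat structure
\[P=(X+Y)\w\xi+\pi_1,\qquad R=(X+Y)\w\pi+\xi\w\pi_2.\]
Its type is $\SL$ if $\pi_2$ is negative, and $\SU(1,2)$ if $\pi_2$ is positive and $\pi_1$ negative. If both are positive, the two summands of $P$ are definite, so exactly one of the pairs $(\pm\pi_1,\pi_2)$ gives a definite metric. The orthogonal pairs of positive vectors form two connected components, which are exchanged by reversing either vector. Thus one component yields the type $\SU(3)$.

\begin{lemma}\label{Q}
All three types occur on $\g$ in each of the following cases.
\begin{enumerate}[(i)]
\item There is a totally isotropic plane $Q=\spa{q_1,q_2}\subset W$ such that the set of admissible pairs is invariant under translation by $Q\times Q$, and $\det\langle\pi_i,q_j\rangle$ takes both signs on this set. The invariance holds if $\partial Q=0=\partial(\xi\w Q)$.
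\item $\n'=\bR\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The translations preserve the determinant. If it is non-zero, they allow us to prescribe the Gram matrix of $(\pi_1,\pi_2)$ arbitrarily. As $Q^\perp$ is negative semi-definite, the determinant does not vanish on orthogonal positive pairs. So its sign distinguishes the two components.

(ii) Here $\pi_2$ is arbitrary, since $\partial(\xi\w\L^2\n)=0$. The equation $\partial\pi_1=T\xi$ defines an affine hyperplane of $W$, which contains positive and negative vectors.
\end{proof}

\subsection{Structures adapted to Abelian subalgebras}
\begin{lemma}\label{Ab}
Let $I\subset\n$ be a four-dimensional Abelian ideal of $\g$. Choose $v\in\n\setminus I$, and put $N=\ad v|_I$ and $\M=\{(\pi,\mu)\in\L^2I\times\L^2I:N\mu=T\pi\}$.
\begin{enumerate}[(i)]
\item A pair $(\pi,\mu)\in\M$ with $\Delta\ne0$ and vectors $\xi,b\in I$ belong to a half-flat structure if and only if $\xi\w b\ne0$ and
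\begin{equation}\label{star}
Nb=T\xi,\qquad\pi\w b=\mu\w\xi.
\end{equation}
If $\Delta<0$, every non-zero solution of \eqref{star} has $\xi\w b\ne0$, and the type is $\SU(1,2)$.
\item Suppose that $\Delta$ takes both signs on a subspace $\M'\subset\M$. If $A\not\subset I$, all three types occur. Both indefinite types occur if $A\ne\n'$, or if \eqref{star} has a non-zero solution for each $(\pi,\mu)\in\M'$ with $\pi^2\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\partial\tau=N\mu$ and $\partial\beta=Nb$. If $\xi\w b\ne0$, choose $\gamma$ with $\xi\w b\w\gamma\ne0$ and solve the two middle equations of \eqref{N} for $\kappa$. If $\Delta<0$, then $\pi$ and all $\mu-c\pi$ are non-degenerate on $I$, which excludes $\xi=0$ and $b=c\xi$. The type is not $\SU(3)$ by Proposition \ref{obst}.

(ii) The condition $\pi^2\ne0$ holds on a dense subset of $\M'$. If $\xi\in A\setminus I$, take $v=\xi$ and write $\mu=\pi_2+c\pi$. Choose $Y\in c\xi+I$ with $[Y,\xi]=T\xi$. Then $(\pi_1,\pi_2)$ is admissible for every $\pi_1$, which proves the first claim.

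Next suppose that \eqref{star} has non-zero solutions whenever $\pi^2\ne0$. Choose a point of $\M'$ with $\Delta<0$ at which this linear system has maximal rank. By Cramer's rule, a non-zero solution there extends to a solution depending rationally on the point. By (i), $\xi\w b$ does not vanish identically, so it is non-zero at some point with $\Delta>0$ too.

Finally let $\n'\ne A\subset I$. The second equation of \eqref{star} determines $b$ in terms of $\xi$, and the linear map $A\to\n'$, $\xi\mapsto Nb-T\xi$, has a kernel. So the previous case applies.
\end{proof}

\begin{lemma}\label{F}
Let $\bR z\subset F\subset\n$ be ideals of $\g$, where $F$ is Abelian with basis $f_1,f_2,z$, contains $\n'$, and satisfies $[\n,F]=\bR z$. Let $\pi=f_1\w f_2+p\w z\in B$ with $[p,F]\ne0$, and put $H=H_\pi$. Write $Dz=sz$ and $\varphi=\tr D|_{F/\bR z}$.
\begin{enumerate}[(i)]
\item If $H$ is not $D$-invariant, both indefinite types occur.
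\item The same is true if $H$ is invariant and $D$ acts on $H/F$ as $m\ne2(t-s)$, provided that $T\pi\notin z\w F$ or that $\partial(v\w p\w f)=0$ for some $v\in\n\setminus H$, $f\in F\setminus\bR z$.
\item If $H$ is not invariant, $A\not\subset H$ and $2t-\varphi$ is not an eigenvalue of $D$ on $\n'/\bR z$, all three types occur.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\tau=v\w\mu+\kappa$ with $\partial\tau=T\pi$. Write $\mu\in p\w e+\L^2F$ with $e\in F$, and $Dp\in mp+m'v+F$. Modulo $z\w F$ we have $\partial\tau\equiv[v,p]\w e+[p,e]\w v+p\w[v,e]$. Comparison with $T\pi$ gives
\begin{equation}\label{e}
[p,e]=m'z,\qquad[v,e]=(t-s-m)z,\qquad[v,p]\w e\equiv(t-\varphi)f_1\w f_2\pmod z.
\end{equation}

In (i) and (ii) we may therefore assume that $e\notin\bR z$, and that $[p,e]\ne0$ or $Tz+[v,e]\ne0$. Adding elements of $z\w F$ to $\mu$ does not affect $\partial\tau$, and gives $\Delta$ either sign by \eqref{S}. Put $\xi=z$. The first equation of \eqref{N} has a solution $b\in-e+\bR z$. There is $f\in F\setminus\spa{e,z}$ with $[p,f]=Tz+[v,e]$. For $\gamma=p\w f$ we obtain $\partial\beta=T\xi$ and $\xi\w b\w\gamma\ne0$. The second equation of \eqref{N} is achieved by adding a multiple of $p\w z$ to $\gamma$, and then the third by adding an element of $z\w\L^2H$ to $\kappa$. Neither step disturbs the earlier conditions.

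In (iii) take $v\in A$. Then $n_0=[v,p]$ spans $\n'/\bR z$. Put $\xi=v+kn_0$ and write $\tau=\xi\w\pi_2+Y\w\pi$. If $n_0\notin\bR z$, let $m_0$ be the eigenvalue on $\n'/\bR z$. By \eqref{e}, the $p$-coefficient of $Y$ is $\mathrm{const}+k(t-\varphi)$, so
\[T\xi-[Y,\xi]\equiv\big(\mathrm{const}+k(2t-\varphi-m_0)\big)n_0\pmod z.\]
In any case we can thus choose $k$ with $T\xi-[Y,\xi]\in\bR z$. Then $(p\w f,\pi_2)$ is admissible for all $f\in\spa{f_1,f_2}$ with $[p,f]=T\xi-[Y,\xi]$. These $f$ form a line, which is not parallel to $e$ modulo $z$ because $[p,e]\ne0$. So Lemma \ref{Q}(i) applies with $Q=z\w F$.
\end{proof}

\begin{lemma}\label{U}
Let $\n=U\oplus U'$ with $U=\spa{u_1,u_2}$, and put $\pi=u_1\w u_2$. Suppose that $\partial\tau=T\pi$ for some non-zero $\tau\in\L^3U'$, and let $0\ne\xi\in A\cap U'$. The type $\SL$ occurs if $U$ is central in $\n$ and $T\xi=0$. It also occurs if $\dim\n'=1$ and exactly one of $u_1,u_2$ is central.
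\end{lemma}
\begin{proof}
In both cases $U'$ has a basis $\xi,w_1,w_2$ with $[u_1,w_1]+[u_2,w_2]=T\xi$. Take $\beta=u_1\w w_1+u_2\w w_2$ in \eqref{E}.
\end{proof}

\subsection{Proof of Theorem \ref{nonsolv}}
By \cite[Theorem 1.1]{FS2}, every non-solvable $\g$ has a structure $(P,R)$ of type $\SU(3)$. The bivectors compatible with $R$ form a nine-dimensional space of Hermitian forms, on which $\delta$ has rank at most six. So its kernel contains some $P_1\notin\bR P$. For suitable $k$, the form $P_1-kP$ is non-degenerate and indefinite. This gives the type $\SU(1,2)$.

For $\SL$ we look for a splitting $\g=E_+\oplus E_-$ into three-dimensional subspaces, with $R$ a sum of volume elements of $E_\pm$ and $P\in E_+\w E_-$ non-degenerate. This ansatz is used for direct sums in \cite{SH}. By Turkowski's list \cite[Table 1]{FS2}, there are three cases.

If $\g=\mathfrak{su}(2)\otimes\mathbb C$, take a standard basis $a_j$ of $\mathfrak{su}(2)$. Then $R=\bigwedge_j(1+i)a_j+\bigwedge_j(1-i)a_j$ and $P=\sum a_j\w ia_j$ are cycles.

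If $\g$ is unimodular with three-dimensional radical, let $E_+$ be a Levi factor and $E_-$ the radical. Then $\delta R=0$. For the trivial module $E_-$ any $P$ will do, and for the adjoint module we take the inverse of the Killing form. The remaining module is the $\mathfrak{sl}_2$-module $\bR^2\oplus\bR z$. With the standard basis $h,a_\pm$ of $\mathfrak{sl}_2$ and weight vectors $v_\pm$, take $P=a_+\w v_++a_-\w v_-+h\w z$.

If $\g=\mathfrak{gl}_2\ltimes\bR^2$, put $h_\pm=3\,\mathrm{id}\pm h$ and $E_\pm=\spa{h_\pm,a_\pm,v_\pm}$. These subalgebras act with trace zero on $\g/E_\pm$, so $\delta R=0$. Since $\delta(h_+\w h_-)=12h$, we can take $P=h_+\w h_--12a_+\w a_-+v_+\w v_-$.\qed

\section{Proof of Theorem \ref{main}}
We go through the nilradicals $\n_1,\dots,\n_9$, using the notation of the Appendix. Condition \eqref{C} is necessary in (a) by Proposition \ref{obst}. Whenever condition I holds, we construct both indefinite types. Recall that $D$ is not nilpotent, and that it may be rescaled and changed by inner derivations. We write $e_{ij}=e_i\w e_j$ and denote coefficients by lower indices. When Lemma \ref{Ab} is used, $\M_0\subset\M$ is the subspace given by $\pi\in B_0$.

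\subsection{The nilradical $\n_1$}
If $\pi\in B$ and $\pi^2\ne0$, Lemma \ref{Ab}(ii) applies to $I=H_\pi$, since $\mu$ is arbitrary. If $\xi\in A$, $\pi\in B$ and $\pi^2=0\ne\xi\w\pi$, Lemma \ref{U} applies. The necessity of the conditions is Proposition \ref{obst}.

\subsection{The nilradicals $\n_2$ and $\n_3$}
Put $z=e_5$. We have $B_0=z\w Z$ and $t=2s+\tr D_2$ for $\n_2$, whereas $B_0=z\w\n$ and $t=3s$ for $\n_3$. For $\n_3$, condition I therefore says that some $\pi\in B$ has $\pi^2\ne0$.

Let $\pi\in B$ with $\pi^2\ne0$. If $z\notin H_\pi$, Lemma \ref{Q}(ii) gives all types. Otherwise $\pi=f_1\w f_2+p\w z$, where $F=\spa{f_1,f_2,z}$ is an Abelian ideal of $\g$ with $\varphi=t$.

\emph{Suppose that $H_\pi$ is not Abelian.} By adding elements of $B_0$ to $\pi$, we can move $p$ through infinitely many lines of $\n/F$. If $D$ is not scalar on $\n/F$, a generic choice makes $H_\pi$ non-invariant and preserves \eqref{C} if it holds. Then Lemma \ref{F}(i) and (iii) apply.

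If $D$ acts on $\n/F$ as a scalar $m$, then $s=-2m$. For $\n_3$ this gives $t=-6m$. For $\n_2$, the relation $T\pi\in z\w Z$ gives $m=t-s$, so $t=-m$. In both cases $m\ne0$, as $D$ would otherwise be nilpotent. Hence $A\subset F$, and $\pi$ does not satisfy \eqref{C}. Lemma \ref{F}(ii) applies: for $\n_3$ because $m\ne t-s$, and for $\n_2$ with $v,f\in Z$.

\emph{Suppose that $I=H_\pi$ is Abelian.} Then $\n=\n_2$, and we may assume $I=Z+\bR e_1$ and $Ne_1=z$. The ideal $I$ is invariant since $T\pi\in\L^2I$. According as $F\ne Z$ or $F=Z$, we can arrange
\[\pi=e_{13}+z\w e_4\qquad\text{or}\qquad\pi=e_{34}+z\w e_1.\]
In the first case $e_{34},e_{15}\in\ker N$, so $\Delta$ takes both signs by \eqref{S}. In the second case $s=0$ and $t\in\spec D_1$, so $A\ne\n'$. Moreover $D_2\ne t\cdot\mathrm{id}$, since otherwise $t=0$ and $D$ is nilpotent. After changing $e_1$ by an element of $Z$, we thus have $T\pi=z\w u$ with $u\in Z\setminus\bR z$. Then \eqref{S} applies to $\mu=e_1\w u$ and some $f\in z\w Z$.

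By Lemma \ref{Ab}(ii), only the first case with $A=\bR z$ remains. Let $a$ and $d$ be the eigenvalues of $D$ on $I/Z$ and $I/F$. From $\varphi=t$ we get $d=a-2s$. For $\xi=z$, the equations $N\mu=T\pi$ and $\pi\w b=\mu\w z$ give $b_1=-\mu_{14}=-(t-s-d)$, whereas $Nb=Tz$ means $b_1=t-s$. So, for every $\mu$, the system \eqref{star} is solvable exactly when $a=2t$. This proves (a) and (b).

\emph{Part (c) for $\n_3$.} We may assume $B=B_0$, so $\pi=z\w p$. The bracket defines a symplectic form $\Omega$ on $V=\n/\bR z$, and $D-s/2\in\mathfrak{sp}(V)$. Put $p'=(2s-D)p\in V$. By $\partial\tau=T\pi=z\w p'$, the image of $\tau$ in $\L^3V$ is a volume element of $p'^\perp$, or zero if $p'=0$. For a half-flat structure, Proposition \ref{obst}(i) and $\pi\w\beta=\tau\w\xi$ show that the image $\bar\xi\in V$ is non-zero and that
\[\Omega(p,Dp)\ne0,\qquad0=\Omega(\bar\xi,p')=4s\,\Omega(\bar\xi,p).\]
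Conversely, these conditions allow us to apply Lemma \ref{U} to a lift $U'$ of $p'^\perp$. Given $\xi\in A\setminus\n'$, a suitable $p$ exists unless $s\ne0$ and $D$ is scalar on $\bar\xi^\perp/\bR\bar\xi$. The latter means that $D$ is similar on $V$ to $\diag(3s,-2s,s/2,s/2)$.

\emph{Part (c) for $\n_2$: necessity.} Consider a half-flat structure and assume that II(1) fails. Then $\pi=ke_{34}+z\w p$ with $ks=0$ and $(t-s-D)p\in Z$.

Let $A\not\subset Z$. If $D_2$ were scalar and $B=B_0$, then $T\pi\in\bR\pi$, which forces $\pi\w\tau=0$. So II(2) holds.

Let $A\subset Z$ and $p\notin Z$. Then $t-s\in\spec D_1$. If $A=\n'$, then $\xi\w\pi\ne0$ gives $s=0$ and $t\in\spec D_1$, a contradiction. So II(3) holds.

Let $A\subset Z$ and $\pi\in\L^2Z$. Write $\tau\in e_{12}\w u+\n\w\L^2Z$ with $u\in Z$. Then $u\w\pi\ne0$, and \eqref{E} gives $\beta_{12}\pi=u\w\xi$. Hence $\beta_{12}=0$, $\xi\in\bR u$, $Tu=0$ and $T\pi=z\w u$. Applying $D$ to $u\w\pi$ yields $t-s=\tr D|_Z=2t$. If $D|_Z$ were a single Jordan block, then $u\in\bR z$, and $\pi$ would define an invariant complement of $\bR z$ in $Z$, which is impossible. So II(4) holds.

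\emph{Part (c) for $\n_2$: sufficiency.} We give the data for Lemma \ref{U}.

(1) By the cases treated above, we may assume $\pi=e_{13}+z\w p$ with $p\in Z+\bR e_1$. Changing $\pi$ by $B_0$ and $e_3$ by $\bR z$, we get $\pi=e_{13}$. Then $T\pi\in\bR e_{35}$, and adding a multiple of $e_2$ to $X$ gives $T\pi=0$. Take $\tau=e_{245}$ and $\xi=z$.

(2) We may assume $\xi=e_1$ and $T\xi=0$. If $D_2$ is not scalar, take $\pi=z\w e_3$, where $e_3$ is not an eigenvector of $D_2$. If $s=0$, take $\pi=e_{34}$. Either way $T\pi=z\w u$ for some $u\in Z$ with $u\w\pi\ne0$, and we take $\tau=e_{12}\w u$. In the remaining case we may assume that II(1) fails, so $t\ne t-s\in\spec D_1$. Choose the basis so that $(t-s-D)e_2\equiv ke_3$ modulo $z$, and take
\begin{equation}\label{data}
\pi=z\w e_2,\qquad\tau=e_{13}\w(e_4-ke_2).
\end{equation}

(3) If $t=-s$, then $t\ne0$ and II(4) holds. Otherwise take $\xi=e_3\in A$. The other eigenvalue $-2s$ of $D_2$ differs from $t-s$. So we can again arrange $(t-s-D)e_2\equiv ke_3$ and use \eqref{data}.

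(4) It suffices to find $u\in Z$ and $\pi\in\L^2Z$ with $Tu=0$, $T\pi=z\w u$ and $u\w\pi\ne0$, and to take $\xi=u$, $\tau=e_{12}\w u$. If $t\ne0$, there are eigenvectors $u,u'\in Z$ for $t,2t$, and we take $\pi=z\w(u/t+u')$. If $t=0$ and $\bR z$ has an invariant complement in $Z$, take $u=z$ and a volume element $\pi$ of that complement. Otherwise we can arrange $De_3=z$ and $De_4=Dz=0$, and take $u=-e_4$, $\pi=e_3\w(e_4+z)$.

\subsection{The nilradical $\n_4$}
Take $v=e_1$. We have $t=3x+2y+2w$ and $B_0=\spa{\pi_0,e_{45}}$ with $\pi_0=e_{25}-e_{34}$. The space of two-cycles is $e_1\w\n'+\L^2I$. Since $e_{24},e_{35}\in\ker N$, the function $\Delta$ takes both signs on $\M_0$. So Lemma \ref{Ab} gives all types if $A\not\subset I$, and both indefinite types if $A\ne\n'$.

\emph{Let $\pi\in B\setminus\L^2I$.} We can arrange $\pi\in e_{14}+\L^2I$, with $De_4=(x+y)e_4$ and $t=2x+y$. If $\pi_{23}\ne0$, then also $t=y+w$, so $(x,y,w)=(1,-5,2)$ up to scale. This case is in Table \ref{tab2}. If $\pi_{23}=0\ne\pi_{35}$, then $t=x+2w$, so $(x,y,w)=(1,-1,0)$ and $A\not\subset I$.

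Otherwise, Lemma \ref{F} applies to $\pi+k\pi_0$ for generic $k$, with $z=e_4$ and $F=\spa{e_2,e_4,e_5}$. Part (i) applies unless $D$ is scalar on $\n/F$. In that case $m=t-s=x\ne0$ and $\partial(e_3\w p\w e_5)=0$, so (ii) applies. If $\pi$ satisfies \eqref{C} with $\xi\in I$, then $t=w$ and $(x,y,w)=(3,-5,1)$. Now (iii) applies, as $2t-\varphi=3\ne x+w$. This completes (a).

\emph{Let $\pi\in B\cap\L^2I$ with $\pi_{23}\ne0$.} Then $t=y+w$. After changing $e_2,e_3$ by elements of $\n'$, we may take $\pi=e_{23}+ke_{45}$ with any $k\ne0$. For $\xi=e_4$, the system \eqref{star} reads
\[Te_4=b_2e_4+b_3e_5,\quad b_4=\mu_{23},\quad b_5=0,\quad\mu_{25}=-kb_2,\quad\mu_{35}=-kb_3.\]
It is solvable, since $N\mu=T\pi$ only prescribes $\mu_{23}$ and $\mu_{25}-\mu_{34}$. If $D|_{\n'}$ is not scalar, choose the basis with $b_3\ne0$ and apply \eqref{S} with $f=e_{24}$. Otherwise $(x,y,w)=(-2,3,3)$ and $b_2=5$, and $\mu=\mu_{23}\pi-k(5e_{25}+9e_{34})$ is a solution with $\Delta=-180k^3$. So both indefinite types occur.

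\emph{Let $A=\n'$ and $B\subset I\w\n'$.} Identify $I/\n'$ with $\n'$ by $N$. Let $E$ be the map induced by $D$ on $I/\n'$, and put $S=t-x-E$ and $c_0=2x+y+w$. Then
\[\det(S+c_0)=(4x+2y+3w)(4x+3y+2w).\]
Define $\hat\pi\in\mathrm{End}(I/\n')$ by $\pi\w b\equiv e_{23}\w N\hat\pi b$ modulo $e_{45}\w I$. Thus $\hat\pi_0=-1$, and $\hat\pi$ is invertible if and only if $\pi^2\ne0$. With $c=\mu_{23}$, the equations $N\mu=T\pi$ and \eqref{star} imply
\[c_0\hat\pi-[E,\hat\pi]=-c,\qquad(\hat\pi S-c)\xi=0.\]
For $\pi^2\ne0$, the last equation is equivalent to the solvability of \eqref{star} for $b$. On $\M_0$, the map $\hat\pi S-c$ is a multiple of $S+c_0$. So both indefinite types occur if $\det(S+c_0)=0$.

Now let $S+c_0$ be invertible and consider a half-flat structure. Assume $c_0\ne0$. Then $\sigma=\hat\pi+c/c_0$ satisfies $[E,\sigma]=c_0\sigma$, so it is nilpotent and can be triangularised together with $E$. Hence $0=\det(\hat\pi S-c)=(c/c_0)^2\det(S+c_0)$, and $c=0$. Now $\xi\w\pi\ne0$ gives $\sigma\xi\ne0$, contradicting $0=\sigma S\xi=(S+c_0)\sigma\xi$. Therefore $c_0=0$, and taking traces gives $c=0$. So $\hat\pi$ is singular, non-zero and commutes with $E$. Thus $y,w$ are real and the type is $\SL$.

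Conversely, let condition II hold. If $y=w$, then $t=y$ and $A\ne\n'$. Otherwise choose $e_2,e_3$ to be eigenvectors of $E$. Then $Te_{25}=ke_{45}$ for some $k$, and Lemma \ref{Ab}(i) applies to
\[\pi=e_{25},\quad\mu=(k+1)e_{25}+e_{34},\quad\xi=e_4,\quad b=(t-x-y)e_2+(k+1)e_4+e_5.\]

\subsection{The nilradicals $\n_5$ and $\n_6$}
Put $V=\spa{e_1,e_2}$. The centre is $Z=\spa{e_4,e_5}$. Up to an inner derivation, $D$ preserves $\bR e_3$ and $V+Z$. For $\n_5$ we can arrange more precisely that
\begin{gather*}
De_1=xe_1+k_1e_2+k_2e_5,\qquad De_2=ye_2+k_3e_4+k_4e_5,\\
De_3=(x+y)e_3,\qquad De_4=(2x+y)e_4,\qquad De_5=we_5+k_5e_4.
\end{gather*}
Here $t=4x+3y+w$ and $B_0=\spa{e_{24},e_{34},e_{35},e_{45}}$. The classes of $e_{14},e_{23},e_{25}$ in $H_2(\n_5)$ are eigenvectors for $3x+y$, $x+2y$, $y+w$. A basis is completed by $e_{15}$, with $De_{15}=(x+w)e_{15}+k_5e_{14}+k_1e_{25}$.

\emph{Step 1: a common construction.} For $\n_6$ take $\pi=e_{24}-e_{15}\in B_0$. For $\n_5$, suppose that some $\pi\in B$ has $\pi_{15}\ne0$. Then $x+y=0$, and we may assume $\pi\in V\w Z$ and $\pi^2\ne0$. In both cases put $\xi=e_3$. Then $W=\bR e_{12}\oplus W_0\oplus\bR e_{45}$, where $W_0\subset V\w Z$ has signature $(1,2)$.

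On $V\w Z+\bR e_{45}$, the map $\partial$ vanishes and $\partial(e_3\w\cdot)$ takes values in $\bR e_{45}$, with $\partial(e_3\w\pi)\ne0$. Moreover, $Te_3=ae_3$ and $T\pi\in c\,\partial e_{123}+\bR e_{45}$ for some $a,c$. Using $Y\in\bR e_3$, we see that every pair with $e_{12}$-coefficients $(a,c)$ is admissible. If $a\ne0$, Lemma \ref{Q}(i) applies with $Q$ spanned by $e_{45}$ and a null vector of $W_0$. If $a=0$, orthogonal vectors $\pi_1\in W_0$, $\pi_2\in ce_{12}+W_0$ of opposite signs give both indefinite types. We have $a=t$ for $\n_5$ and $a=4t/5$ for $\n_6$, and $a=0$ exactly when $\g$ is exceptional.

\emph{Step 2: the exceptional Lie algebras.} Here $t=0$, $De_3=0$, and $D$ is invertible on $\n/\n'$. So any half-flat structure has $\xi\in\n'$ and $\beta_{12}=0$, whence $P^2\equiv0$ modulo $Z$. We claim that $\pi\in\n\w Z$ and $\tau_{123}=0$. Then $R\equiv0$ modulo $Z$, and Proposition \ref{obst}(iii) excludes $\SU(3)$.

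For $\n_6$, the cycles form the space $\n\w Z$. On its quotient by $\n'\w Z$, which is $S^2V\oplus\bR(e_{24}-e_{15})$, the map $D$ acts through $\mathfrak{sl}(V)$. So the second component $\tau_{123}$ of $\partial\tau=T\pi$ vanishes. For $\n_5$, we have $y=w=-x\ne0$, and $\pi\in B$ gives $\pi_{23}=0$, $2x\pi_{14}=-k_5\pi_{15}$ and $2x\pi_{25}=k_1\pi_{15}$. Hence $\tau_{123}=(T\pi)_{24}=-k_1\pi_{14}-k_5\pi_{25}=0$. This settles $\n_6$, and from now on $\n=\n_5$.

\emph{Step 3: the equations on $I$.} Take $v=e_1$. Let $T_i$ and $T_{ij}$ be the diagonal entries of $T$ at $e_i$ and $e_{ij}$. The space $\M$ is given by $T_{23}\pi_{23}=T_{25}\pi_{25}=0$ and
\begin{align*}
\mu_{23}&=T_{24}\pi_{24}-k_5\pi_{25},&\mu_{24}&=T_{34}\pi_{34}+k_3\pi_{23}-k_5\pi_{35},\\
\mu_{25}&=T_{35}\pi_{35}+k_4\pi_{23},&\mu_{35}&=T_{45}\pi_{45}+k_4\pi_{24}-k_3\pi_{25}.
\end{align*}
The coefficients $\mu_{34},\mu_{45}$ are free. By \eqref{S} with $\pi=e_{24}+e_{35}$, the function $\Delta$ takes both signs on $\M_0$ unless $T_{24}=T_{35}=0$. The latter means $(x,y,w)=(2,-3,-1)$ up to scale, where condition I fails. So Lemma \ref{Ab}(ii) gives both indefinite types if $t\in\{x,y,w\}$, and all types if $A\not\subset I$.

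For $\xi\in\n'$, the system \eqref{star} consists of $b_2=T_3\xi_3$, $b_3=T_4\xi_4$ and
\begin{equation}\label{four}
\begin{aligned}
\pi_{23}b_4-\pi_{24}b_3+\pi_{34}b_2&=\mu_{23}\xi_4-\mu_{24}\xi_3,\\
\pi_{23}b_5-\pi_{25}b_3+\pi_{35}b_2&=-\mu_{25}\xi_3,\\
\pi_{24}b_5-\pi_{25}b_4+\pi_{45}b_2&=-\mu_{25}\xi_4,\\
\pi_{34}b_5-\pi_{35}b_4+\pi_{45}b_3&=\mu_{45}\xi_3-\mu_{35}\xi_4.
\end{aligned}
\end{equation}
Put $r_1=6x+4y+w=T_3+T_{35}=T_4+T_{25}$ and $r_2=4x+3y+2w=T_3+T_{34}=T_4+T_{24}$. If $\pi_{23}=0$, the first two equations become
\begin{equation}\label{two}
(r_2\pi_{34}-k_5\pi_{35})\xi_3=(r_2\pi_{24}-k_5\pi_{25})\xi_4,\qquad r_1(\pi_{35}\xi_3-\pi_{25}\xi_4)=0.
\end{equation}
If moreover $\pi^2\ne0$, the last two merely determine $b_4,b_5$, and \eqref{two} has a non-zero solution if and only if $r_1r_2=0$. In particular, $r_1r_2=0$ gives both indefinite types.

\emph{Step 4: the remaining cases of condition I.} If $t=3x+y$, apply Lemma \ref{F} to $\pi=e_{35}+(e_1+ke_2)\w e_4$, $z=e_4$ and $F=\spa{e_3,e_4,e_5}$. Either (i) applies for some $k$, or $(x,y,w)=(1,1,-3)$ and (ii) applies, as $m=t-s=1$ and $t\ne\varphi$.

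If $t=x+w$, then Step 1 applies unless $t\in\{3x+y,y+w\}$. The second value forces $x=y=0$ and $t=w$.

If $t=x+2y$, then $T_{35}=y-w$. So if $D$ is not scalar on $I/\n'$, some $\pi=e_{23}+ke_{35}+e_{45}$ has $\mu_{25}\ne0$. For $\xi_3=1$, solve \eqref{four} for $\xi_4,b_4,b_5,\mu_{45}$. Then apply \eqref{S} with $f=e_{34}$.

\emph{Step 5: part (a).} Let $\xi,\pi$ satisfy \eqref{C}. By Steps 1 and 3 we may assume $A\subset I$ and $\pi_{15}=0\ne\pi_{14}$. Then $t=3x+y$ and $\xi_2\pi_{35}-\xi_3\pi_{25}+\xi_5\pi_{23}\ne0$. If $\pi_{25}\ne0$, then $t=y+w$, so $(x,y,w)=(1,-2,3)$ and $A\not\subset I$. If $\xi_2=0\ne\xi_5\pi_{23}$, then $t=w=x+2y$ and $D$ is nilpotent. Hence $\xi_2\ne0$, $t=y$ and $(x,y,w)=(0,1,-2)$. Now Lemma \ref{F}(iii) applies to the data of Step 4, as $2t-\varphi=3\ne x+y$.

\emph{Step 6: parts (b) and (c).} Assume that condition I fails. Then $A=\n'$, $B\subset\L^2I$ and $r_1r_2\ne0$. Suppose that a half-flat structure has $\pi^2\ne0$. By Step 3, $\pi_{23}\neq0$, say $\pi_{23}=1$. Then $t=x+2y$, so $k_4=0$ and $(x,y,w)=(2,-3,-3)$. Thus $\pi_{25}=\mu_{25}=0$, and $q=\pi_{45}-\pi_{24}\pi_{35}\ne0$. The middle equations of \eqref{four} give $qT_3\xi_3=0$ with $T_3=-3$. The other two then give $7q\xi_4=0$. So $\xi=0$, a contradiction. This proves (b).

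If $D$ is not scalar on $I/\n'$, take
\[\pi=e_{24}+ke_{45},\quad\mu=T_{24}e_{23}+(kT_{45}+k_4)e_{35},\quad\xi=e_3,\quad b=T_3e_2+e_4-kT_3e_5.\]
Here $\pi\w\mu=(k(w-y)-k_4)e_{2345}$ is non-zero for suitable $k$, so the type $\SL$ occurs. Now let $y=w$ and $k_4=0$. This type is also given by
\begin{align*}
\pi&=e_{23},&\mu&=k_3e_{24}+e_{45},&\xi&=e_4,&b&=T_4e_3&&\text{if }t=x+2y,\\
\pi&=e_{25},&\mu&=e_{34}-k_5e_{23}-k_3e_{35},&\xi&=e_3,&b&=T_3e_2+e_5&&\text{if }t=y+w.
\end{align*}
In all other cases $B=B_0$ and $T_{35}=T_{23}\ne0$. A half-flat structure would have $\pi^2=0$, that is, $\pi_{24}\pi_{35}=0$. If $\pi_{35}=0$, then $\pi\w\mu=0$ and $R$ is not stable. If $\pi_{24}=0\ne\pi_{35}$, then $\xi_3=0$ by \eqref{two}, and $\xi_4=0$ by the third equation of \eqref{four}. This proves (c).

\subsection{The nilradical $\n_7$}
Every derivation is triangular in the basis $e_1,e_2,e_4,e_3,e_5$, with diagonal $x,y,2x,x+y,2x+y$. So $t=6x+3y$. Apply Lemma \ref{F} to $F=\spa{e_3,e_4,e_5}$, $z=e_5$ and $\pi=e_{34}-(e_1+ke_2)\w e_5\in B_0$. Either (i) applies for some $k$, or $x=y\ne0$ and (ii) applies, as $m=x$ and $t-s=6x$. So both indefinite types always occur.

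Let $\xi,\pi$ satisfy \eqref{C}. If $\xi\notin F$, then $t\in\{x,y\}$, so $(x,y)$ is $(3,-5)$ or $(1,-3)$. Lemma \ref{F}(iii) applies to the data above, since $2t-\varphi-(x+y)=8x+4y\ne0$. The cases $t=2x+y$ and $t=3x$ are in Table \ref{tab2}.

No other case arises. Indeed, $C=\spa{e_{23},e_{34}}+\n\w e_5$ is invariant and contains $B_0$, and $D$ has the eigenvalues $2x+y$ and $3x$ on the two-cycles modulo $C$. So we would have $\pi\in C$ and $\xi\in F$. Then \eqref{C} forces $\xi_4\pi_{23}\ne0$, whence $t=2x=x+2y$ and $x=y=0$.

\subsection{The nilradicals $\n_8$ and $\n_9$}
A derivation of $\n_9$ is triangular with diagonal proportional to $(1,2,3,4,5)$, so all types occur by Table \ref{tab2}.

For $\n_8$ take $v=e_1$. Derivations are triangular with diagonal $x,y,x+y,2x+y,3x+y$, so $t=7x+4y$. If $x\ne0$, we can choose $e_2$ so that $D|_I$ is diagonal. For diagonal $D|_I$ and arbitrary $k,l$, put
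\begin{gather*}
\pi=e_{24}+le_{35},\qquad\xi=e_3+ke_5,\qquad b=T_3e_2+kT_5e_4,\\
\mu_{23}=T_{24},\quad\mu_{25}=kT_{24}-lT_3,\quad\mu_{34}=lT_{35}-\mu_{25},\quad\mu_{45}=-k(lT_5+\mu_{34}),\quad\mu_{24}=\mu_{35}=0.
\end{gather*}
Then $(\pi,\mu)\in\M_0$ and \eqref{star} holds. Moreover $\pi\w\mu=0$, and for $l\ne0$
\[\mu^2/\pi^2=3l(2x+y)(9x+5y)-2kx(5x+2y).\]
This linear form in $(k,l)$ is non-zero, so $\Delta$ takes both signs on open sets of parameters. Since $\xi\w b\ne0$ where $\Delta<0$, this inequality holds for generic $(k,l)$. So both indefinite types occur.

If $x=0$, then $D|_I=y+k_2N^2+k_3N^3$ up to an inner derivation, and rescaling $e_1$ makes $k_2,k_3$ arbitrarily small. We deform the solutions with $k=0$, $l=\pm1$, keeping $\pi\in B_0$ fixed. The equations $N\mu=T\pi$ and $Nb=T\xi$ remain solvable. They allow us to vary $(\xi,b)$ along $(e_4,3ye_3)$ and $(0,e_5)$, and $\mu$ along $e_{25}-e_{34}$ and $e_{45}$. At $k_2=k_3=0$, the corresponding derivatives of $\pi\w b-\mu\w\xi$ are
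\[-5ye_{234}+\mu_{25}e_{245},\qquad e_{245},\qquad e_{235},\qquad-e_{345}.\]
They span $\L^3I$, so the implicit function theorem gives both indefinite types.

Finally, \eqref{C} requires $A\not\subset I$ or $\pi_{15}\ne0$. In the first case Lemma \ref{Ab}(ii) applies. In the second $t=4x+y$, so $x+y=0$, and this case is in Table \ref{tab2}. Theorem \ref{main} is proved.\qed

\section{Heintze Lie algebras of dimension six}
By Heintze \cite{He}, a solvable Lie algebra has a metric of negative sectional curvature if and only if its derived algebra has codimension one and some $\ad X$ has only eigenvalues with positive real part on it. In this case $A=\n'$ and $B=B_0$, and Theorem \ref{main} reduces to the following statement.

\begin{corollary}
Let $\g$ be a six-dimensional solvable Lie algebra admitting a metric of negative curvature. The type $\SU(3)$ occurs on $\g$ if and only if its nilradical is $\n_6$ or $\n_9$. The type $\SU(1,2)$ occurs if and only if the nilradical is one of $\n_6,\dots,\n_9$. The type $\SL$ occurs if and only if the nilradical is one of $\n_6,\dots,\n_9$, or it is $\n_5$ and $D$ is not scalar on $I/\n'$.
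\end{corollary}

For Lie algebras with five-dimensional nilradical, the existence of the type $\SU(3)$ implies that of $\SU(1,2)$, which in turn implies that of $\SL$. The corollary shows that neither implication can be reversed, even for indecomposable Lie algebras.

\section*{Appendix}
Table \ref{tab1} lists the five-dimensional nilpotent Lie algebras together with the conditions of Theorem \ref{main}. Recall that $Z$ is the centre of $\n$ and that, for $\pi^2\ne0$, $H_\pi$ is the hyperplane with $\pi\in\L^2H_\pi$.

For $\n_2$, we write $De_5=se_5$ and denote by $D_1$ and $D_2$ the maps induced on $\n/Z$ and $Z/\n'$. For $\n_4$, $\n_5$ and $\n_8$, we denote by $I$ the characteristic Abelian ideal $\spa{e_2,\dots,e_5}$ and by $x$ the eigenvalue of $D$ on $\n/I$. For $\n_4$ and $\n_5$, the eigenvalues on $I/\n'$ are $y$ and $w$. They may be complex for $\n_4$. For $\n_5$, $w$ is the one belonging to $e_5$.

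{\small
\renewcommand{\arraystretch}{1.4}
\begin{longtable}{lp{3.5cm}p{5.4cm}p{5.8cm}}
\caption{Existence conditions for the indefinite types}\label{tab1}\\
\hline $\n$&Lie bracket&Condition I&Condition II\\\hline
$\n_1$&Abelian&$A\ne0$, and $\pi^2\ne0$ for some $\pi\in B$&$A\w B\ne0$\\\hline
$\n_2$&$[e_1,e_2]=e_5$&there is $\pi\in B$ with $\pi^2\ne0$ such that $H_\pi$ is non-Abelian, or $A\ne\n'$, or $D$ acts on $H_\pi/Z$ as $2t$&one of the following:\newline
(1) $B\not\subset\L^2Z+e_5\w\n$;\newline
(2) $A\not\subset Z$, and either $B\ne B_0$ or $D_2$ is not scalar;\newline
(3) $t\in\spec D_2$ and $t-s\in\spec D_1$;\newline
(4) $t=-s\in\spec D|_Z$, and $D|_Z$ is not a single Jordan block\\\hline
$\n_3$&$[e_1,e_2]=[e_3,e_4]=e_5$&$B\ne B_0$&$A\ne\n'$, and on $\n/\n'$ the map $D$ is not similar to a multiple of $\diag(6,-4,1,1)$\\\hline
$\n_4$&$[e_1,e_2]=e_4$,\newline$[e_1,e_3]=e_5$&$A\ne\n'$, or $B\not\subset I\w\n'$, or\newline$(4x+2y+3w)(4x+3y+2w)=0$&$2x+y+w=0$ and $y,w\in\bR$\\\hline
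$\n_5$&$[e_1,e_2]=e_3$,\newline$[e_1,e_3]=e_4$&$t\in\{x,y,w,x+w,3x+y\}$, or\newline$(6x+4y+w)(4x+3y+2w)=0$, or\newline$t=x+2y$ with $D$ not scalar on $I/\n'$&$D$ is not scalar on $I/\n'$, or\newline$t\in\{x+2y,y+w\}$\\\hline
$\n_6$&as $\n_5$, and $[e_2,e_3]=e_5$&always satisfied&\\\hline
$\n_7$&$[e_1,e_2]=e_3$,\newline$[e_1,e_3]=[e_2,e_4]=e_5$&always satisfied&\\\hline
$\n_8$&as $\n_5$, and $[e_1,e_4]=e_5$&always satisfied&\\\hline
$\n_9$&as $\n_8$, and $[e_2,e_3]=e_5$&always satisfied&\\\hline
\end{longtable}}

Table \ref{tab2} covers the five single Lie algebras met in the proof. In each of them $D$ may be taken diagonal. Indeed, its eigenvalues are real, so its semisimple part can be diagonalised by an automorphism of $\n$. The nilpotent part commutes with it and is therefore zero or a multiple of $\ad e_3$. The pair $(\pi_1,\pi_2)$ is admissible for every $k\in\bR$, we have $\partial Q=0=\partial(\xi\w Q)$, and the determinant in Lemma \ref{Q}(i) is a non-zero multiple of $k$. So all three types occur.

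{\small
\renewcommand{\arraystretch}{1.4}
\begin{longtable}{llllllll}
\caption{Admissible pairs}\label{tab2}\\
\hline $\n$&diagonal of $D$&$\xi$&$\pi$&$\pi_1$&$\pi_2$&$Y$&basis of $Q$\\\hline
$\n_4$&$(1,-5,2,-4,3)$&$e_5$&$e_{14}+e_{23}$&$-6e_{13}$&$ke_{12}$&$-ke_3$&$e_{24},e_{34}$\\
$\n_7$&$(1,-2,-1,2,0)$&$e_5$&$e_{13}-e_{24}$&$ke_{23}$&$e_{12}$&$-e_3$&$e_{14},e_{34}$\\
$\n_7$&$(1,-1,0,2,1)$&$e_3$&$e_{14}+e_{25}$&$3e_{12}-ke_{24}$&$3e_{12}+ke_{24}$&$ke_1$&$e_{15},e_{45}$\\
$\n_8$&$(1,-1,0,1,2)$&$e_3$&$e_{15}+e_{24}$&$3e_{12}$&$3e_{12}+ke_{14}$&$-ke_2$&$e_{25},e_{45}$\\
$\n_9$&$(1,2,3,4,5)$&$e_3$&$e_{24}-e_{15}$&$12e_{12}-ke_{14}$&$9e_{12}+ke_{14}$&$ke_2$&$e_{25},e_{45}$\\\hline
\end{longtable}}

\end{document}
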